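\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Hilb}{\mathcal{H}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chr}{char}

\title{Dihedral quasi-invariants in characteristic $p$ via Frobenius descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wang's criterion for the Hilbert series of the $D_n$-quasi-invariants to change in characteristic $p$. A Wronskian shows that a quasi-invariant of unexpectedly low degree is an invariant times a $p$-th power, and counting zeros then gives the lowest degree exactly. The argument treats odd and even $n$ together, and it also yields the Hilbert series in every characteristic not dividing $2n$.
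\end{abstract}

\section{Introduction}

Consider a finite Coxeter group $W$ and its reflection representation $\h$ over a field $\kk$. Write $\Sigma$ for the reflections of $W$, and for $s\in\Sigma$ choose a linear form $\alpha_s$ that cuts out the mirror of $s$.

\begin{definition}
A \textbf{multiplicity function} is a conjugation-invariant map $m:\Sigma\to\Z_{\geq0}$. The space $Q_m(W,\kk)$ of \textbf{$m$-quasi-invariants} consists of the $F\in\kk[\h]$ such that $\alpha_s^{2m_s+1}$ divides $F-sF$ for every $s\in\Sigma$.
\end{definition}

This space is graded and $W$-stable. When $\chr\kk$ does not divide $|W|$, it is the sum of its isotypic components $Q_m(W,\kk)_\tau$. We write $\Hilb(V)=\sum_e\dim(V_e)t^e$ for the Hilbert series of a graded space $V$.

Quasi-invariants go back to Chalykh and Veselov \cite{CV}. In characteristic $0$, their freeness over $\kk[\h]^W$ and their Hilbert series are known from \cite{EG,FelV}, and from \cite{FV,Fei} for dihedral groups. Ren and Xu \cite{RX} used $p$-th powers to show that the series can change in characteristic $p$. The group $S_3$ was then studied in \cite{W23,WY}, and the one-dimensional representations of dihedral groups in \cite{Li}. Recently Wang \cite{W26} settled the two-dimensional representations of dihedral groups. The purpose of this paper is to give a simpler proof of the main theorem of \cite{W26}.

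To state it, fix $n\geq3$. Our fields have characteristic not dividing $2n$ and contain a primitive $n$-th root of unity $\omega$. The group $D_n$ acts on $\kk[\h]=\kk[x,y]$ through the rotation $r$ and the reflections $s_j$ given by
\[
r:(x,y)\mapsto(\omega x,\omega^{-1}y),\qquad s_j:(x,y)\mapsto(\omega^jy,\omega^{-j}x),
\]
and we take $\alpha_{s_j}=x-\omega^jy$. Let $m_0$ and $m_1$ be the values of $m$ on the $s_j$ with $j$ even and odd, respectively. For odd $n$ they are equal, and we also call this common value $m$. Put
\[
\mu=m_0+m_1,\qquad\delta=m_0-m_1.
\]
For $1\leq k<n/2$, let $\rho_k$ be the irreducible representation on which $r$ has eigenvalues $\omega^{\pm k}$. Given a prime $p\nmid2n$, let $\Fr(k)$ be the integer in $[1,n/2)$ with $p\Fr(k)\equiv\pm k\pmod n$. Braces denote fractional parts, and $\kk_0,\kk_p$ are fields of characteristic $0$ and $p$.

\begin{theorem}[{Wang \cite[Theorem 1.2]{W26}}]\label{thm:main}
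The series $\Hilb(Q_m(D_n,\kk_p)_{\rho_k})$ and $\Hilb(Q_m(D_n,\kk_0)_{\rho_k})$ differ if and only if the following holds for some $a\geq1$, where $q=p^a$ and $K=\Fr^a(k)$. For odd $n$,
\begin{equation}\label{eq:odd}
\frac Kn<\left\{\frac mq\right\}<1-\frac Kn-\frac1q.
\end{equation}
For even $n$, either
\begin{equation}\label{eq:even1}
\frac Kn<\left\{\frac{\mu}{2q}\right\}<1-\frac Kn-\frac1q,\qquad
\frac Kn+\frac1{2q}<\left\{\frac{\delta}{2q}+\frac12\right\}<1-\frac Kn-\frac1{2q},
\end{equation}
or
\begin{equation}\label{eq:even2}
\frac12-\frac Kn<\left\{\frac{\mu}{2q}+\frac12\right\}<\frac12+\frac Kn-\frac1q,\qquad
\frac12-\frac Kn+\frac1{2q}<\left\{\frac{\delta}{2q}\right\}<\frac12+\frac Kn-\frac1{2q}.
\end{equation}
\end{theorem}

The proof in \cite{W26} first establishes freeness by commutative algebra. It then uses the characteristic $0$ theory of $m$-harmonic polynomials to express the generators as hypergeometric series, and studies the $p$-adic valuations of their coefficients case by case. We use none of these steps. We only count zeros and poles of rational functions in one variable, and both directions of the theorem come from a single formula for the lowest degree (Proposition \ref{prop:formula}).

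Several ingredients are borrowed. The construction in Lemma \ref{lem:lift} is due to Ren and Xu \cite{RX}, and was adapted to $D_n$ in \cite[Section 5]{W26}. The Wronskian estimate is the one behind the Mason--Stothers theorem (see \cite{Sny}). The closest precedent for the overall method is Monsky's derivation \cite{Mon}, from that theorem, of Han's formula \cite{Han} for the syzygy gap of $x^a,y^b,(x+y)^c$. Our inequality \eqref{eq:ball} has the taxicab form of Han's answer; see \cite{TU} for a parallel result on multiarrangements of three lines. We also allow negative multiplicities, as Berest and Chalykh do in characteristic $0$ \cite{BC}. These works are cited for credit only, and no result from them is assumed.

Section \ref{sec:gen} restricts quasi-invariants to the conic $xy=1$ and reduces the Hilbert series to one integer. Section \ref{sec:wronskian} proves the Wronskian bound. Section \ref{sec:descent} carries out the descent and proves Theorem \ref{thm:main}. Section \ref{sec:series}, which is not needed for the theorem, recovers the explicit series and generators found in \cite{W26}.

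\section{Generalities on quasi-invariants in one variable}\label{sec:gen}

Extending the field does not change Hilbert series, so from now on $\kk$ is algebraically closed.

\subsection{Weights and orders of vanishing}

Identify the conic $xy=1$ with $\kk^\times$ by the coordinate $x$. Then $D_n$ acts by $x\mapsto\omega^jx^{\pm1}$. For $i\in\{0,1\}$, call $P\in\kk^\times$ a \emph{mirror point of type $i$} if $P^n=(-1)^i$. The $n$ points of each type form one orbit. A mirror point $P$ is fixed by the reflection $s_P:x\mapsto P^2/x$. If $P^2=\omega^j$, then $s_P=s_j$, and this reflection has multiplicity $m_i$, because $P^n=(-1)^j$ when $n$ is even.

The invariant $T=x^n+x^{-n}$ equals $2$ at the mirror points of type $0$ and $-2$ at those of type $1$. For any $P\in\kk^\times$, the function $T-T(P)=x^{-n}(x^n-P^n)(x^n-P^{-n})$ vanishes exactly on the orbit of $P$. Its zeros are double if $P$ is a mirror point and simple otherwise.

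Let $k$ be any residue modulo $n$ with $2k\not\equiv0$. We say that $f\in\kk(x)$ has \emph{weight} $k$ if $f(\omega x)=\omega^kf(x)$, that is, if $f\in x^k\kk(x^n)$. Then $\bar f(x):=f(1/x)$ has weight $-k$, and $s_Pf=P^{2k}\bar f$. If $f\neq0$, then $f/\bar f$ has weight $2k$, so it is not constant.

For any nonzero rational function, put
\[
\deg f=-\min(\ord_0f,\ord_\infty f).
\]
For a Laurent polynomial this is the largest $|\ell|$ such that $x^\ell$ occurs. If $f$ has weight $k$, then $\deg f\equiv\pm k\pmod n$. For nonzero $f$ of weight $k$ we also put
\begin{align*}
v_P^\pm(f)&=\ord_P(f\pm s_Pf)&&\text{if $P$ is a mirror point},\\
v_P^+(f)&=\min(\ord_Pf,\ord_P\bar f)&&\text{for all other $P\in\kk^\times$}.
\end{align*}
These integers depend only on the orbit of $P$. At a mirror point, $z=(x-P)/(x+P)$ is a local parameter with $s_Pz=-z$. So $v_P^+(f)$ is the least even exponent, and $v_P^-(f)$ the least odd exponent, in the Laurent expansion of $f$ in $z$.

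Let $c\neq0$ be a $D_n$-invariant rational function, and let $q$ be $1$ or a power of $\chr\kk>0$. The definitions give
\begin{equation}\label{eq:rules}
v_P^\pm(cf^q)=\ord_Pc+qv_P^\pm(f),\qquad
\deg(cf^q)=\deg c+q\deg f,\qquad
2\deg c=\sum_{P\in\kk^\times}\ord_Pc.
\end{equation}
The last two identities use $\ord_0c=\ord_\infty c$, and the last also uses that the orders of $c$ on $\mathbb{P}^1$ sum to zero.

\begin{definition}
For any $m=(m_0,m_1)\in\Z^2$, let $M(k,m)$ consist of $0$ and the nonzero $f$ of weight $k$ such that
\[
v_P^+(f)\geq0\ \text{ for all $P\in\kk^\times$},\qquad
v_P^-(f)\geq2m_i+1\ \text{ at the mirror points of type $i$}.
\]
This is a $\kk[T]$-module. Let $d(k,m)$ be the least degree of a nonzero element.
\end{definition}

If $m_0,m_1\geq0$, the elements of $M(k,m)$ are Laurent polynomials. A negative $m_i$ allows poles at the mirror points of type $i$. We keep the notation $\mu,\delta$ for all $m\in\Z^2$.

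\subsection{Degrees and Hilbert series}

\begin{proposition}\label{prop:basis}
For every $m\in\Z^2$ there are $f_+,f_-\in M(k,m)$ with
\[
\deg f_\pm\equiv\pm k\pmod n,\qquad\deg f_++\deg f_-=n(\mu+1),
\]
such that, for each $e$, the functions $T^jf_\pm$ $(j\geq0)$ of degree at most $e$ form a basis of the space of elements of $M(k,m)$ of degree at most $e$.
\end{proposition}

\begin{proof}
Take $0<k<n$ and an integer $N\geq\max(0,-m_0,-m_1)$. Let $V$ be the span of the functions
\[
\phi_\ell=x^\ell/(T^2-4)^N,\qquad\ell\equiv k\pmod n.
\]
It consists of all functions of weight $k$ whose poles in $\kk^\times$ are at mirror points and have order at most $2N$. Hence $V\supseteq M(k,m)$. The degrees $|\ell|-2nN$ of the $\phi_\ell$ are distinct. They fill two progressions of difference $n$, starting at $k-2nN$ and $n-k-2nN$. The degree of a linear combination of the $\phi_\ell$ is the largest degree of its terms. So, by Gaussian elimination, the codimension of a subspace of $V$ is the number of these degrees that it misses, and one element of each degree that it attains gives a basis compatible with degrees.

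Fix one mirror point of each type. An element of $V$ lies in $M(k,m)$ exactly when, at the point of type $i$ for $i=0,1$, the coefficients of the even powers $z^{-2N},\dots,z^{-2}$ and of the odd powers $z^{-2N+1},\dots,z^{2m_i-1}$ vanish. These are $4N+\mu$ linear conditions, and they are independent. Indeed, $x^n$ has distinct values and nonzero derivative at the two points, so a polynomial in $x^n$ can be given arbitrary Taylor expansions at both, to any finite order. Multiplying it by $\phi_k$, which has order $-2N$ at both points, gives an element of $V$ with any prescribed values of these coefficients.

Thus $M(k,m)$ misses exactly $4N+\mu$ degrees. Multiplication by $T$ raises degrees by $n$, so the missed degrees form initial segments of the two progressions. Let $f_\pm$ attain the first remaining term of each. The sum of their degrees is $(n-4nN)+n(4N+\mu)=n(\mu+1)$.
\end{proof}

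No integer congruent to $\pm k$ modulo $n$ is a multiple of $n/2$, and exactly one lies between $n\mu/2$ and $n(\mu+1)/2$. Call it $\nu(k,m)$. For $1\leq k<n/2$ we have
\begin{equation}\label{eq:nu}
\nu(k,m)=\nu(-k,m)=\frac{n\mu}{2}+\begin{cases}k&\text{if $\mu$ is even},\\ n/2-k&\text{if $\mu$ is odd}.\end{cases}
\end{equation}
Proposition \ref{prop:basis} gives $d(k,m)\leq n(\mu+1)/2$, and therefore
\begin{equation}\label{eq:upper}
d(k,m)\leq\nu(k,m)\qquad\text{for all }m\in\Z^2.
\end{equation}

\begin{lemma}\label{lem:hilbert}
Let $m$ be a multiplicity function for $D_n$, let $1\leq k<n/2$, and put $d=d(k,m)$. Then
\[
\Hilb(Q_m(D_n,\kk)_{\rho_k})=\frac{2t^d+2t^{n(\mu+1)-d}}{(1-t^2)(1-t^n)}.
\]
\end{lemma}

\begin{proof}
The isotypic component is $A\oplus s_0A$, where $A$ is the $\omega^k$-eigenspace of $r$ in $Q_m(D_n,\kk)$. Setting $y=1/x$ identifies $\kk[x,y]_e\oplus\kk[x,y]_{e-1}$ with the Laurent polynomials of degree at most $e$, and the two summands become the eigenspaces of $x\mapsto-x$. Let $P^2=\omega^j$. A homogeneous polynomial is divisible by $\alpha_{s_j}^b$ if and only if its restriction vanishes to order at least $b$ at $\pm P$. A Laurent polynomial vanishes to order at least $b$ at both points if and only if its even and odd parts do. Applying this to $F-s_jF$ identifies $A_e\oplus A_{e-1}$ with the elements of $M(k,m)$ of degree at most $e$. By Proposition \ref{prop:basis},
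\[
(1+t)\Hilb(A)=\frac{t^d+t^{n(\mu+1)-d}}{(1-t)(1-t^n)}.\qedhere
\]
\end{proof}

\section{The Wronskian bound}\label{sec:wronskian}

\begin{proposition}\label{prop:wronskian}
Let $m\in\Z^2$ and $0\neq h\in M(k,m)$. If $h/\bar h$ has nonzero derivative, then $\deg h\geq\nu(k,m)$.
\end{proposition}

\begin{proof}
Put $\theta=x\,d/dx$ and
\[
J=\bar h\,\theta h-h\,\theta\bar h=\bar h^2\,\theta(h/\bar h)\neq0.
\]
The operator $\theta$ does not lower orders at $0$ or $\infty$, so $J$ has order at least $-2\deg h$ at each of these points. At a mirror point $P$ of type $i$, the functions $h_\pm=h\pm P^{2k}\bar h$ have orders $v_P^\pm(h)$, and
\[
2P^{2k}J=h_+\theta h_--h_-\theta h_+.
\]
Hence $\ord_PJ\geq v_P^+(h)+v_P^-(h)-1\geq2m_i$. At every other point $J$ is regular. The orders of $J$ sum to zero, so $4\deg h\geq2nm_0+2nm_1$, that is, $\deg h\geq n\mu/2$. Since $\deg h\equiv\pm k\pmod n$, the claim follows.
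\end{proof}

\begin{corollary}\label{cor:criterion}
The two series in Theorem \ref{thm:main} differ if and only if $d(k,m)<n\mu/2$ in characteristic $p$.
\end{corollary}

\begin{proof}
In characteristic $0$ the nonconstant function $h/\bar h$ always has nonzero derivative. So $d(k,m)=\nu(k,m)$ there, by \eqref{eq:upper} and Proposition \ref{prop:wronskian}. By Lemma \ref{lem:hilbert} and \eqref{eq:upper}, the series differ exactly when $d(k,m)<\nu(k,m)$ in characteristic $p$. As $d(k,m)\equiv\pm k\pmod n$, this means $d(k,m)<n\mu/2$.
\end{proof}

\section{Frobenius descent}\label{sec:descent}

Now let $\chr\kk=p$, and fix $k$ and $m$. For $q=p^a$ with $a\geq0$, let $k'$ be the residue modulo $n$ with $qk'\equiv k$. For $m'\in\Z^2$, define integers $u_i,b_i$ and $B(q,m')$ by
\[
2u_i=(2m_i+1)-q(2m_i'+1),\qquad b_i=\max(0,u_i),\qquad B(q,m')=q\,\nu(k',m')+n(b_0+b_1).
\]

\begin{lemma}\label{lem:lift}
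For every $q$ and $m'$ there is a nonzero $f\in M(k,m)$ such that $\deg f\leq B(q,m')$ and $f/\bar f$ is a $q$-th power.
\end{lemma}

\begin{proof}
By \eqref{eq:upper} there is a nonzero $h\in M(k',m')$ with $\deg h\leq\nu(k',m')$. Take
\begin{equation}\label{eq:lift}
f=(T-2)^{b_0}(T+2)^{b_1}h^q.
\end{equation}
It has weight $k$, and $f/\bar f=(h/\bar h)^q$. By \eqref{eq:rules}, $\deg f\leq B(q,m')$ and $v_P^+(f)\geq0$ for all $P$. At a mirror point of type $i$ we have $v_P^-(f)\geq2b_i+q(2m_i'+1)\geq2m_i+1$.
\end{proof}

The next lemma is the converse. Since $f/\bar f$ is not constant, there is a largest power $q$ of $p$ for which it is a $q$-th power in $\kk(x)$.

\begin{lemma}\label{lem:descent}
Let $0\neq f\in M(k,m)$, and let $q=p^a$ be maximal such that $f/\bar f$ is a $q$-th power. Then $\deg f\geq B(q,m')$ for some $m'\in\Z^2$.
\end{lemma}

\begin{proof}
Write $f/\bar f=g^q$. We first show, as in the proof of Hilbert's Theorem 90, that $f$ is an invariant times a $q$-th power. There are infinitely many multiples $\ell$ of $q$ with $\ell\equiv k\pmod n$. For each of them
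\[
c=x^{-\ell}f+x^\ell\bar f
\]
is $D_n$-invariant, and $c=0$ for at most one. Choose $\ell$ with $c\neq0$. Then $c/f=x^{-\ell}+x^\ell g^{-q}$ is a $q$-th power, so $f=ch^q$ for some $h\in\kk(x)$. Because $q$-th roots are unique, $h$ has weight $k'$ and $h/\bar h=g$.

We may multiply $h$ by any nonzero invariant, provided we divide $c$ by its $q$-th power. We have $v_P^+(h)=0$ outside finitely many orbits, and $v_P^+(h)$ is even at mirror points. So, using integer powers of the invariants $T-T(P)$, we can arrange that $v_P^+(h)=0$ for all $P\in\kk^\times$. Now define $m'\in\Z^2$ by $v_P^-(h)=2m_i'+1$ at the mirror points of type $i$. Then $h\in M(k',m')$. By maximality of $q$, the function $g=h/\bar h$ is not a $p$-th power, so its derivative is nonzero. Proposition \ref{prop:wronskian} gives $\deg h\geq\nu(k',m')$.

It remains to bound $\deg c$. By \eqref{eq:rules}, $\ord_Pc=v_P^+(f)\geq0$ for all $P\in\kk^\times$. At the $n$ mirror points of type $i$ we also have $\ord_Pc=v_P^-(f)-qv_P^-(h)\geq2u_i$, and hence $\ord_Pc\geq2b_i$. Thus $\deg c\geq n(b_0+b_1)$, and $\deg f=\deg c+q\deg h\geq B(q,m')$.
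\end{proof}

Together, the two lemmas determine the lowest degree.

\begin{proposition}\label{prop:formula}
$d(k,m)$ is the minimum of $B(q,m')$ over all $q=p^a$ with $a\geq0$ and all $m'\in\Z^2$.\qed
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:criterion} and Proposition \ref{prop:formula}, the series differ exactly when $B(q,m')<n\mu/2$ for some $q=p^a$ and $m'$. We rewrite this inequality.

Put $\mu'=m_0'+m_1'$ and $\delta'=m_0'-m_1'$. These range over all pairs of integers of equal parity, and
\[
u_0+u_1=\mu+1-q(\mu'+1),\qquad u_0-u_1=\delta-q\delta'.
\]
Write $\nu(k',m')=n\mu'/2+\kappa$. Since $k'\equiv\pm K\pmod n$, formula \eqref{eq:nu} gives $\kappa=K$ for even $\mu'$ and $\kappa=n/2-K$ for odd $\mu'$. Using $2b_i=u_i+|u_i|$, we find
\[
\frac2nB(q,m')=\mu+1-q\left(1-\frac{2\kappa}n\right)+|u_0|+|u_1|.
\]
So $B(q,m')<n\mu/2$ is equivalent to
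\begin{equation}\label{eq:ball}
|u_0|+|u_1|<q\left(1-\frac{2\kappa}n\right)-1.
\end{equation}
This is impossible for $q=1$. Since $|u_0|+|u_1|=\max(|u_0+u_1|,|u_0-u_1|)$, dividing by $2q$ turns \eqref{eq:ball} into the pair of conditions
\begin{equation}\label{eq:box}
\frac\kappa n<\frac\mu{2q}-\frac{\mu'}2<1-\frac\kappa n-\frac1q,\qquad
\frac\kappa n+\frac1{2q}<\frac\delta{2q}-\frac{\delta'-1}2<1-\frac\kappa n-\frac1{2q}.
\end{equation}
Both intervals lie in $(0,1)$, so the middle terms must be their own fractional parts. Hence \eqref{eq:box} has a solution with $\mu',\delta'$ even exactly when \eqref{eq:even1} holds, and a solution with $\mu',\delta'$ odd exactly when \eqref{eq:even2} holds. This proves the theorem for even $n$.

Nothing so far required $n$ to be even. For odd $n$ we have $\mu=2m$ and $\delta=0$, so the second half of \eqref{eq:even2} fails. The first half of \eqref{eq:even1} is \eqref{eq:odd}. Its second half says $K/n+1/(2q)<1/2$, which follows from \eqref{eq:odd}.
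\end{proof}

\section{Explicit Hilbert series and generators}\label{sec:series}

Lemma \ref{lem:hilbert} and Proposition \ref{prop:formula} already determine the Hilbert series. We finish by locating the minimum, which recovers \cite[Proposition 5.4 and Corollary 5.5]{W26}.

\begin{corollary}\label{cor:explicit}
Suppose that the two series in Theorem \ref{thm:main} differ. Then there is a largest $q=p^a$ for which \eqref{eq:even1} or \eqref{eq:even2} holds. For this $q$, inequality \eqref{eq:ball} has a unique solution $m'$, and the function \eqref{eq:lift} has the least degree in $M(k,m)$. The series in characteristic $p$ is given by Lemma \ref{lem:hilbert} with
\[
d=B(q,m')=\begin{cases}
nq\left\lfloor\frac\mu{2q}\right\rfloor+qK+n(b_0+b_1)&\text{if \eqref{eq:even1} holds},\\[4pt]
nq\left\lfloor\frac\mu{2q}+\frac12\right\rfloor-qK+n(b_0+b_1)&\text{if \eqref{eq:even2} holds}.
\end{cases}
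\]
\end{corollary}

\begin{proof}
Let $f_0\in M(k,m)$ have the least degree $d<n\mu/2$, and let $q$ be maximal such that $f_0/\bar f_0$ is a $q$-th power. Lemma \ref{lem:descent} and Proposition \ref{prop:formula} give $d=B(q,m')$ for some $m'$, so $(q,m')$ solves \eqref{eq:ball}.

Suppose that \eqref{eq:ball} has a solution for a power $q_1$ of $p$. Lemma \ref{lem:lift} gives a nonzero $f\in M(k,m)$ of degree less than $n\mu/2$ such that $f/\bar f$ is a $q_1$-th power. Since $\deg f<n(\mu+1)-d$, Proposition \ref{prop:basis} shows that $f\in\kk[T]f_0$. Hence $f/\bar f=f_0/\bar f_0$, and $q_1\leq q$.

For fixed $q$, conditions \eqref{eq:box} allow at most one solution for each parity of $\mu'$. Suppose there were one of each parity. Their values of $\kappa$ add up to $n/2$, so the right sides of \eqref{eq:ball} add up to $q-2$. But their vectors $(u_0,u_1)$ differ by a nonzero element of $q\Z^2$, so the left sides add up to at least $q$. Thus $m'$ is unique. The value of $\mu'$, and with it the formula for $d$, is read off from \eqref{eq:box}. Finally, the function \eqref{eq:lift} has degree at most $B(q,m')=d$.
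\end{proof}

\begin{remark}
Freeness of the isotypic component \cite[Proposition 2.4]{W26} also follows. By the proof of Lemma \ref{lem:hilbert}, we may choose the $f_\pm$ of Proposition \ref{prop:basis} to be restrictions of homogeneous $F_\pm\in A$ of the same degrees. The products $(xy)^i(x^n+y^n)^jF_\pm$ of a fixed total degree restrict to distinct functions $T^jf_\pm$, so they are linearly independent. Comparing with $\Hilb(A)$ shows that $F_+,F_-$ is a basis of $A$ over $\kk[x,y]^{D_n}=\kk[xy,x^n+y^n]$.
\end{remark}

\begin{remark}
Negative multiplicities do occur. For $n=8$, $p=7$, $k=1$ and $m=(0,10)$, Corollary \ref{cor:explicit} gives $q=7$, $m'=(-1,1)$ and $d=39$, against $41$ in characteristic $0$. Such cases are handled in \cite{W26} by a second construction (Lemma 5.2 there).
\end{remark}

\section*{AI Disclosure}

This paper was written by Claude, an AI system. Its proofs have not been refereed or checked by computer.

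\end{document}
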